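# Training a perceptron by a bit sequence: Stability and optimal delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perceptron has to reproduce each bit of a random sequence from $N$ other bits, taken at arbitrary delays. We determine its optimal stability rigorously, for periodic and for open sequences. For a periodic sequence the result is a one-parameter formula, and it never exceeds Gardner's value for independent patterns. With suitable delays the capacity for stable storage rises from the known $\alpha_c\approx1.70$ to exactly $2$. No choice of delays does better. The value $2$ requires an even period and delays that almost all have the same parity.

## 1 Introduction

A perceptron with $N$ weights can classify about $2N$ independent random patterns (Cover 1965). Below this limit its optimal stability was calculated by Gardner (1988), and her result was later proved (Shcherbina and Tirozzi 2003, Stojnic 2013).

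Schröder, Kinzel and Kanter (1996) took the patterns from a window sliding over one random bit sequence, so that each output is also an input of other patterns. Their simulations gave $\alpha_c=1.70\pm0.02$ for a periodic and $1.82\pm0.02$ for an open sequence. They solved the Hebbian rule, but not the optimal weights.

To our knowledge, the later literature has not gone beyond these numbers. Replica results for correlated patterns assume a prescribed overlap structure or random singular vectors (López *et al* 1995, Shinzato and Kabashima 2008). Rigorous universality theorems now cover many structured matrices (Dudeja *et al* 2023, Gorini *et al* 2026), including sharp thresholds for sparse recovery (Chen *et al* 2026). They do not treat outputs made of the same bits as the matrix.

In this paper we solve the problem for every set of training times and every set of delays. We then ask which delays are best. Correlations in a periodic sequence never help, but the loss of capacity can be removed completely without adding a weight.

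Section 2 defines the model and states the results. Section 3 extends the signal to noise analysis beyond Hebbian weights, and Section 4 uses it to find the optimal stability. Sections 5 and 6 treat periodic and open sequences. The last Section gives a summary.

## 2 Bit sequence

Let $S_t=\pm1$, $t\in\mathbb Z_n$, be independent unbiased bits. Fix a set $T\subset\mathbb Z_n$ of $P$ training times and a set $J\subset\mathbb Z_n\setminus\{0\}$ of $N$ delays, both independent of the bits. We let $n\to\infty$ with $P/n$ and $\delta=N/n$ bounded away from zero. Define
$$A_{tj}=\frac{S_tS_{t-j}}{\sqrt n}\quad(t\in T,\ j\in J),\qquad K=AA^{\sf T},\qquad \kappa=\max_{|w|^2\le n}\ \min_{t\in T}\,(Aw)_t .\tag{1}$$
All $P$ bits can be reproduced if and only if $\kappa>0$, and $\kappa$ is then the optimal stability. The *periodic* sequence has $T=\mathbb Z_n$. The *open* sequence has $n=N+P$, $J=\{1,\dots,N\}$ and $T=\{N+1,\dots,n\}$.

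We say that the sequence is *stored stably* if $\kappa$ exceeds a positive constant with probability tending to one. The capacity is the value of $\alpha=\lim P/N$ which separates stable storage from $\kappa\to0$. This is the zero-stability limit of Gardner's capacity. Our upper bounds do not exclude solutions whose stability vanishes as $N\to\infty$.

Let $Z$ be a standard Gaussian with density $\varphi$ and distribution function $\Phi$. Define a cone in $\mathbb R^3$ by
$$\mathcal C=\{(\mu,\rho,a):\ \mu+\rho Z+f(Z)\ge0\ \text{for some } f \text{ with } \mathbb Ef=\mathbb E Zf=0,\ \|f\|_2\le a\}.\tag{2}$$
Let $g_t$, $t\in T$, be auxiliary independent standard Gaussians. For square-integrable random vectors $y(S,g)$ put $\langle y,y'\rangle=\frac1n\mathbb E\,y\cdot y'$, with norm $\|y\|$. The *profile* of $y$ is
$$\mu_t=\mathbb Ey_t,\qquad a_t=\mathbb Ey_tg_t,\qquad \rho_t=\|y_t-\mu_t-a_tg_t\|_2 .$$
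Let $\mathcal Q$ be the set of $y$ with $(\mu_t,\rho_t,a_t)\in\mathcal C$ for all $t$. This condition involves only first and second moments.

**Theorem 1.** *For any $T$ and $J$, $\kappa-\bar\kappa\to0$ in probability, where*
$$\bar\kappa=\inf\{\|A^{\sf T}y\|:\ y\in\mathcal Q,\ \langle\mathbf 1,y\rangle=1\}.\tag{3}$$
*For the open sequence $\bar\kappa$ converges to a nonincreasing function of $\alpha$.*

For a periodic sequence $n=P$ and $\delta\to1/\alpha$, and we assume $\alpha>1$. Problem (3) can then be solved in terms of linear regression. Put
$$r(\lambda)=\frac1n\mathbb E\min_w\big(|\mathbf 1-Aw|^2+\lambda|w|^2\big),\qquad d(\lambda)=\frac1n\mathbb E\operatorname{tr}K(K+\lambda)^{-1},$$
$$r_c(d)=(1-d)\Big(1+\frac{xd}{\varphi(x)}\Big),\qquad x=\Phi^{-1}(d).\tag{4}$$

**Theorem 2.** *For a periodic sequence with any delays,*
$$\bar\kappa^2=\sup_{\lambda>0}\psi(\lambda),\qquad\psi(\lambda)=\lambda\Big(\frac1{r(\lambda)}-\frac1{r_c(d(\lambda))}\Big).\tag{5}$$
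*Suppose that $r_0=\lim_{\lambda\to0}\lim_{n\to\infty}r(\lambda)$ exists, as it always does along subsequences. Then the sequence is stored stably if $r_0<r_c(1/\alpha)$, and $\kappa\to0$ otherwise.*

Gardner's stability $\kappa_G(\alpha)$ solves $\mathbb E(Z+\kappa_G)_+^2=1/\alpha$ for $\alpha<2$, and is zero for $\alpha\ge2$.

**Theorem 3.** *For a periodic sequence the following hold.*

*(a) For any delays, $\kappa\le\kappa_G(\alpha)+o(1)$ in probability. In particular, the capacity is at most $2$.*

*(b) If $P$ is even and $J\supset\{2,4,\dots,P-2\}$, the sequence is stored stably for every $\alpha<2$.*

*(c) For each $\varepsilon>0$ there is $c>0$ such that $\kappa\to0$ for $\alpha\ge2-c$, unless $P$ is even and all but $\varepsilon P$ delays have the same parity.*

*(d) For $\alpha\le6/5$ the sequence is stored stably with any delays.*

## 3 Perceptron: Signal to noise analysis

We first show that certain nonlinear functions of the bits act like the independent noise $g$. We adapt the polynomial method of Bayati *et al* (2015) and the Hermite calculus of Jones and Pesenti (2024). Their tree diagrams are replaced by linear relations between the positions of bits.

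"Bounded" will mean bounded uniformly in $n,T,J$ and $t$. We write $X_t\simeq Y_t$ if $\|X_t-Y_t\|_2=O(n^{-1/2})$ uniformly in $t$. A polynomial of degree $k$ in the bits satisfies $\|X\|_p\le(p-1)^{k/2}\|X\|_2$ for $p\ge2$ (Bonami 1970). For bounded degree, such relations therefore hold in every $L^p$ and can be multiplied.

### 3.1 Forms

Let $\Lambda$ be a fixed integer matrix with kernel $W\subset\mathbb Q^k$, where $\mathbf 1\notin W$. A *form* of type $W$ with $k$ *slots* is
$$F_t=n^{-\dim W/2}\sum_u c(t,u)\,S_{u_1}\cdots S_{u_k}.$$
Here $c$ is bounded, and $u\in\mathbb Z_n^k$ has distinct entries and satisfies $\Lambda(u-t\mathbf 1)=0$. For example, $S_t$ is a form with $W=0$. Sums of forms always have a bounded number of terms.

We use the following terms.

- A set $I$ of slots *splits off* if the projection of $W$ to $\mathbb Q^I$ equals $W_I=W\cap\mathbb Q^I$.
- A form is *connected* if $k\ge2$ and no proper nonempty set splits off.
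- $F\diamond F'$ is the part of $F_tF'_t$ in which all positions are distinct. It has type $W\oplus W'$.
- A *composite* form is a $\diamond$-product of at least two connected forms and possibly $S_t$.
- Slot $i$ is *free* if its unit vector $e_i$ lies in $W+\mathbb Q\mathbf 1$.

A composite form has no free slot. Indeed, suppose $e_i-s\mathbf 1\in W$. A factor not containing $i$ forces $s=0$, and $e_i\in W$ is impossible in the factor containing $i$.

All estimates follow from one counting rule. Consider a fixed integer linear system whose homogeneous rational solutions have dimension $D$. By the Smith normal form it has $O(n^D)$ solutions modulo $n$. Sum over them, with bounded coefficients, the product of the bits at certain of the variables, which take distinct values. Let $D_0$ be the dimension of the homogeneous solutions that vanish on those variables. Different products of bits are orthogonal, so
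$$\mathbb E(\text{sum})^2=O(n^{D+D_0}).\tag{6}$$

**Lemma 1.** *(i) A form has bounded $L^2$ norm, and $\frac1n\sum_tF_t\simeq0$.*

*(ii) In $F_tF_t'$, take any collection of terms whose coinciding positions are exactly a given matching of slots $I\leftrightarrow I'$. Its sum is $\simeq0$ unless $I$ and $I'$ split off and $W_I=W'_{I'}$. In particular, $\mathbb EF_tF_t'\simeq0$ unless the types agree up to a permutation of slots.*

*(iii) Let $\zeta$ be a sum of connected forms and $\sigma_t^2=\mathbb E\zeta_t^2$. Each moment of $S_t\zeta_t$ differs by $o(1)$ from that of $\sigma_tZ$. Where $\sigma_t$ is bounded below, $S_t\mathrm{He}_q(S_t\zeta_t/\sigma_t)\simeq$ a sum of composite forms, for every Hermite polynomial of degree $q\ge2$.*

*Proof.* (i) Apply (6), for the second claim with $t$ as a variable. Then $D_0=0$ because $\mathbf 1\notin W$.

(ii) Let $\pi$ be the projection to the matched slots. We have
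$$D=\dim W+\dim W'-\dim(\pi W+\pi W'),\qquad D_0=\dim(W_I\cap W'_{I'}).$$
Hence the second moment is $O(1/n)$ unless $W_I\cap W'_{I'}=\pi W+\pi W'$.

(iii) By (ii), the first factor in $\zeta\cdot\zeta^{\diamond q}$ either meets no other factor or coincides with one of them. In the second case the contracted slots must avoid the remaining ones. This restriction changes coefficients by $O(1/n)$, since no coordinate vanishes identically on a connected type. Thus
$$\zeta\cdot\zeta^{\diamond q}\simeq\zeta^{\diamond(q+1)}+q\sigma_t^2\,\zeta^{\diamond(q-1)},$$
which is the Hermite recursion. Also $S_t\zeta^{\diamond q}\simeq S_t\diamond\zeta^{\diamond q}$ by (ii). Both claims follow, because forms have mean zero and $\mathrm{He}_q(S_tz)=S_t^q\mathrm{He}_q(z)$. ∎

### 3.2 Polynomial learning rules

A *word* is a product $M=\Delta_0K\Delta_1\cdots K\Delta_p$ of bounded length, with bounded deterministic diagonal matrices $\Delta_i$. A vector is *simple* if it equals $y=M\mathbf 1+M'g$, where $M$ and $M'$ are bounded sums of words. We write $y[\gamma]=M\mathbf 1+M'\gamma$.

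Call $\gamma$ *admissible* if $\gamma_t=S_tF_t$, where $F$ is a sum of composite forms, and $\mathbb E\gamma_t^2\le1+o(1)$.

**Lemma 2.** *A simple vector $y$ has a bounded profile. For admissible $\gamma$,*
$$y[\gamma]_t\simeq\mu_t+a_t\gamma_t+S_t\zeta_t,\qquad\mathbb E\zeta_t^2\le\rho_t^2+o(1),\tag{7}$$
*where $\zeta$ is a sum of connected forms. Moreover, $\|A^{\sf T}y[\gamma]\|\le\|A^{\sf T}y\|+o(1)$ and $\frac1n\sum_ty[\gamma]_t\simeq\langle\mathbf 1,y\rangle$.*

*Proof.* Write $\operatorname{alt}v=v_1-v_2+v_3-\cdots$. Taking the positions of the bits as summation variables gives, with bounded $c$,
$$M_{ts}=S_tS_s\,n^{-p}\sum_{v\in\mathbb Z_n^{2p},\ \operatorname{alt}v=t-s}c(t,v)\,S_{v_1}\cdots S_{v_{2p}}.\tag{8}$$

*Step 1: main terms and remainders.* Group the entries of $v$ into blocks of equal values, and sum over the values of the even blocks. Let $k$ be the number of odd blocks.

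If all blocks are singletons or pairs of opposite sign in $\operatorname{alt}$, we obtain a *main term*
$$n^{-k/2}\sum_{v\in\mathbb Z_n^k\ \text{distinct},\ \operatorname{alt}v=t-s}c\,S_{v_1}\cdots S_{v_k},\qquad k\text{ even}.\tag{9}$$
For $k=0$ this is a deterministic diagonal matrix.

In every other case a factor $n$ is lost. Either some block has more than two elements, or a pair of equal sign enters the relation. This gives a *remainder* $n^{-k/2-1}\sum_vc(t,s,v)S_{v_1}\cdots S_{v_k}$, summed over distinct entries with no relation.

By (6), remainders have $L^2$ norm $O(1/n)$, and $\sum_s\mathbb EM_{ts}^2$ is bounded. To obtain $S_t(M\mathbf 1)_t$ or $S_t(M\gamma)_t$, we multiply these terms by $S_s$ or $F_s$ and sum over $s$.

Multiply a remainder by any form of type $W$, with $l$ slots matched. Then $D=\dim W+1+k-l$. Also $D_0\le l$, since the slots of the form determine $s$ over $\mathbb Q$. The second moment is $O(1/n)$, so remainders can be dropped.

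*Step 2: the vector $M\mathbf 1$.* Multiply (9), with $k\ge2$, by $S_s$. If $s$ equals an entry $v_i$ of positive sign, then $D=k-1$ and $D_0=0$, so these terms are negligible.

Otherwise we obtain forms with $k+1$ or $k-1$ slots and a single relation with coefficients $\pm1$. Such a form is a multiple of $S_t$, or it is connected and all its slots are free. Together with Step 1, this shows that the profile is bounded.

*Step 3: the vector $M\gamma$.* Multiply (9), with $k\ge2$, by a composite form of type $W$, with $l$ slots matched. The relation $\operatorname{alt}v+s=0$ fails when all variables equal one, so it removes one dimension and $D=\dim W+k-l$. The second moment is $O(n^{D_0-l})$. For $l\ge1$, the equality $D_0=l$ would make a matched slot of the composite form free. Hence only $l=0$ survives. It gives a form of type
$$W'=\{(v,u):\ u+(\operatorname{alt}v)\mathbf 1\in W\}.$$
We have $\mathbf 1\notin W'$ and $W'+\mathbb Q\mathbf 1=\mathbb Q^k\times(W+\mathbb Q\mathbf 1)$. The free slots are therefore exactly the $v$-slots.

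This type is connected. For two $v$-slots, one of $e_i\pm e_j$ lies in $W'$ but $e_i$ does not. So a splitting leaves all $v$-slots on one side. Setting $v=0$ shows that the other side $I$ is a union of factors of $W$. Projecting $(e_1,-\mathbf 1)\in W'$ to $I$ would put $\mathbf 1$ in the type of such a factor. Hence $I$ is empty. This proves the first part of (7).

*Step 4: second moments.* Four kinds of forms have appeared: $S_t$, composite forms, and the connected forms of Steps 2 and 3. Their types differ, so by Lemma 1(ii) they are asymptotically orthogonal.

Between two forms of Step 3, only matchings that identify their types contribute. Such a matching sends $v$-slots to $v$-slots. It identifies the two spaces $W=W'\cap\{v=0\}$, and hence the two functions $\operatorname{alt}v$. The two values of $s=t-\operatorname{alt}v$ are therefore equal.

The restriction $v_i\ne u_j$ excludes only proper subspaces of $W'$, so dropping it costs $O(1/n)$. The sums over $v$ and $u$ then factorize. For any two words this gives
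$$\mathbb E(M'\gamma)_t(M''\gamma)_t=\sum_s\mathbb E[M'_{ts}M''_{ts}]\ \mathbb E\gamma_s^2+o(1).$$
Taking $M''=M'$ gives the variance bound in (7). Taking $M''=KM'$ and summing over $t$ gives the bound on $\|A^{\sf T}y[\gamma]\|$.

Finally, $\gamma_t$ and $S_t\zeta_t$ are $\simeq$ sums of forms, so Lemma 1(i) gives the last claim. ∎

In (8) an expectation vanishes unless the positions of the bits can be paired. Counting pairings gives $\langle y,K^py\rangle\le C(2p+2p_0+1)!!$ for simple $y$, with bounded $C$ and $p_0$. Hence $\langle y,e^{K/4}y\rangle$ is bounded.

By Bernstein's weighted approximation theorem (see Lubinsky 2007), a bounded continuous function $f(s)$ on $[0,\infty)$ lies within $\eta e^{s/16}$ of a polynomial, for every $\eta>0$. This yields:

**(P)** If $y$ is simple, there is a simple $y'$ for which $\|(1+K)(f(K)y-y')\|$ is as small as we wish, uniformly in $n$.

## 4 Perceptron: Optimal stability

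### 4.1 The convex problem

The cone $\mathcal C$ is convex, and closed by weak compactness. Membership is preserved by increasing $\mu$ or $a$ and by decreasing $|\rho|$. We need two further properties:
$$(\mu,\rho,a)\in\mathcal C\ \text{ if }\mu\ge2|\rho|,\ a\ge|\rho|;\qquad(\mu,\rho,1)\in\mathcal C\ \text{ for each }\rho\text{ and large }\mu.\tag{10}$$
Both follow by taking $f=\rho(\tilde Z-Z)$, where $\tilde Z$ is bounded and odd with $\mathbb EZ\tilde Z=1$. For the first use $\tilde Z=\sqrt{\pi/2}\operatorname{sign}Z$, and for the second a rescaled truncation of $Z$.

The cone is self-dual. The product of two nonnegative functions has nonnegative mean, so $\mu\mu'+\rho\rho'+aa'\ge0$ on $\mathcal C\times\mathcal C$. Conversely, take a point outside $\mathcal C$. If $a<0$, pair it with $(0,0,1)$. Otherwise, separate the weakly compact set $\{\mu+\rho Z+f\}$ from the nonnegative functions. The separating function is nonnegative, and its triple has negative scalar product with $(\mu,\rho,a)$.

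It follows that $\mathcal Q$ is a closed self-dual cone too. If $(\mu',\rho',a')$ is the projection of $(\mu_t,\rho_t,a_t)$ onto $\mathcal C$, the projection onto $\mathcal Q$ is
$$(\Pi y)_t=\mu'+a'g_t+\frac{\rho'}{\rho_t}(y_t-\mu_t-a_tg_t),\qquad0\le\rho'\le\rho_t.\tag{11}$$
It maps simple vectors to simple vectors.

**Lemma 3.** *For each $\eta>0$ there are simple vectors $y,u$ with*
$$y\in\mathcal Q,\quad\langle\mathbf 1,y\rangle=1,\quad\|A^{\sf T}y\|\le\bar\kappa+\eta;\qquad Ku-(\bar\kappa-\eta)\mathbf 1\in\mathcal Q,\quad\|A^{\sf T}u\|\le1.$$

*Proof.* Take a small $\epsilon>0$ and put $B=K(1+\epsilon K)^{-1}+\epsilon$. Let $x$ minimize $\frac12\langle x,Bx\rangle-\langle\mathbf 1,x\rangle$ on $\mathcal Q$. By self-duality,
$$Bx-\mathbf 1\in\mathcal Q,\qquad\langle x,Bx\rangle=\langle\mathbf 1,x\rangle=:\kappa_\epsilon^{-2}.$$
Comparison with multiples of $\mathbf 1$ shows $\kappa_\epsilon\le C$. In this proof $C$ does not depend on $\epsilon$.

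For $v=(1+\epsilon K)^{-1}x$ we have
$$\|A^{\sf T}v\|^2+\epsilon\|Kv\|^2+\epsilon\|x\|^2=\kappa_\epsilon^{-2}.$$
Put $y_0=\kappa_\epsilon^2v$ and $u_0=\kappa_\epsilon v$. Then $\|A^{\sf T}y_0\|\le\kappa_\epsilon$, $\|A^{\sf T}u_0\|\le1$ and $|\langle\mathbf 1,y_0\rangle-1|\le C\sqrt\epsilon$. Both $y_0$ and $Ku_0-\kappa_\epsilon\mathbf 1$ lie within $C\sqrt\epsilon$ of $\mathcal Q$.

The vector $x$ is the fixed point of
$$x\mapsto\Pi\Big(x-\frac{Bx-\mathbf 1}{\epsilon+1/\epsilon}\Big),\tag{12}$$
which is a contraction uniformly in $n$. Start at zero, perform a bounded number of steps, and use (P) at each step and for $v$. We may thus assume that $y_0$ and $u_0$ are simple, with further errors of at most $\sqrt\epsilon$.

We repair the remaining violation by a Hebbian step. Let $b_t=\beta_t+\beta'_tg_t$ with deterministic $\beta,\beta'$. Then
$$\|A^{\sf T}b\|\le C\|b\|,\qquad\max_t\|(Kb)_t-\delta b_t\|_2\le C\|b\|.\tag{13}$$
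Indeed, since $0\notin J$, a given product of bits occurs at most six times in each of the sums $\sum_tb_tS_tS_{t-j}$ and $\sum_{s\ne t,\,j}b_sS_{t-j}S_{s-j}S_s$.

If component $t$ of a vector has distance $\beta_t$ from its cone, adding $b_t=3\beta_t(1+g_t)$ brings it inside, by (10). Do this for $y_0$ and normalize. The result $y$ is feasible in (3), and $\|A^{\sf T}y\|\le\kappa_\epsilon+C\sqrt\epsilon$.

For $Ku_0-\kappa_\epsilon\mathbf 1$, form $b$ in the same way and add $b/\delta$ to $u_0$. By (13), the remaining violation is at most $\epsilon_1=C\sqrt\epsilon$ at every $t$. Now add $2\epsilon_1g/\delta$ to $u_0$. The error then has $a\ge\epsilon_1$ and $|\mu|,\rho\le C\epsilon_1$. By the second part of (10), it is absorbed on lowering $\kappa_\epsilon$ by $C\epsilon_1$.

After normalizing, $\|A^{\sf T}u\|\le1$ and $Ku-(\kappa_\epsilon-C\sqrt\epsilon)\mathbf 1\in\mathcal Q$. Pairing this with any feasible vector of (3) gives $\bar\kappa\ge\kappa_\epsilon-C\sqrt\epsilon$. Hence
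$$|\bar\kappa-\kappa_\epsilon|\le C\sqrt\epsilon,\tag{14}$$
and the lemma follows. ∎

### 4.2 Removing the auxiliary noise

We replace $g$ by a function of the bits. Nonlinearities without a linear part are borrowed from orthogonal message passing (Ma and Ping 2017). Chen *et al* (2026) likewise use a finite iteration to construct vectors on both sides of a threshold. We average the iterates, so our iteration need not converge.

**Lemma 4.** *Let $h\in\mathcal Q$ be simple and $\eta>0$. There is an admissible $\gamma$ with $\max_t\|(h[\gamma]_t)_-\|_6\le2\eta$ for large $n$.*

*Proof.* For each point of $\mathcal C$ there is a polynomial $f$ with
$$\mathbb Ef=\mathbb EZf=0,\qquad\|f\|_2\le1,\qquad\|(\mu+\rho Z+af(Z))_-\|_6<\eta.\tag{15}$$
For $a=0$ take $f=0$. For $a>0$, approximate the square root of the function in (2) by polynomials in $L^4$. This gives a nonnegative polynomial $\mu'+\rho'Z+f'$ within $\epsilon$ of that function in $L^2$. Then $f=f'/(a+\epsilon)$ works for small $\epsilon$.

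By compactness, a finite list of polynomials serves a neighbourhood of any closed bounded part of $\mathcal C$. For $\mu\ge0$ and $|\rho|\le\eta/2$ we take $f=0$.

Start with $\gamma^0=0$. Given an admissible $\gamma^i$, Lemma 2 yields
$$h[\gamma^i]_t\simeq\mu_t+a_t\gamma^i_t+S_t\zeta^i_t,\qquad\sigma_t:=\|\zeta_t^i\|_2\le\rho_t+o(1).$$
Choose $f_t$ from the list for the triple $(\mu_t,\sigma_t,a_t)$. By Lemma 1(iii) there is an admissible $\gamma^{i+1}$ with $\gamma^{i+1}_t\simeq f_t(S_t\zeta^i_t/\sigma_t)$.

The average $\gamma=\frac1k\sum_{i<k}\gamma^i$ is admissible, and
$$h[\gamma]_t\simeq\frac1k\sum_{i<k}\big(\mu_t+S_t\zeta_t^i+a_t\gamma_t^{i+1}\big)-\frac{a_t\gamma_t^k}k.$$
By (15) and Lemma 1(iii), the negative part of each bracket has $L^6$ norm at most $\eta+o(1)$. The last term has norm at most $C/k+o(1)$, because the list does not depend on $k$. Choose $k$ large. ∎

### 4.3 Removing the last errors

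A small mean error does not yet mean that every bit is reproduced. We must show that the optimizers cannot concentrate on a few patterns. By the minimax theorem,
$$\kappa=\min\Big\{|A^{\sf T}y|/\sqrt n:\ y\ge0,\ \sum_ty_t=n\Big\}.\tag{16}$$
Taking $y$ constant shows that $\mathbb E\kappa^2$ is bounded. Let $y^*$ be optimal in (16). Let $h^*=Aw^*$, where $w^*$ is optimal in (1).

**Lemma 5.** *Both $\frac1n\sum_t(y^*_t)^{6/5}$ and $\frac1n\sum_t(h^*_t)^{6/5}$ are bounded in probability.*

The proof uses Maurey's random sparsification, as applied to Fourier sums by Rudelson and Vershynin (2008), and random rounding (Livshyts 2021). A hat denotes the unitary Fourier transform on $\mathbb Z_n$.

*Proof. Step 1.* Fix $C_0$. Consider all $z\in\mathbb R^n$ with $S_tz_t\ge0$ on $T$, $\max_t|z_t|\le n^{3/5}$ and
$$\sum_k\min(|\hat z_k|,\theta)\le C_0\,n\log^2\theta\qquad(2\le\theta\le n^{4/5}).\tag{17}$$
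We claim that, with probability tending to one, all of them satisfy
$$\#\{t\in T:|z_t|>L\}\le CnL^{-5/4}\qquad(L\ge1).\tag{18}$$
This implies $\sum_T|z_t|^{6/5}\le Cn$.

It suffices to treat large dyadic $L\le n^{3/5}$. Put $\theta=L^{4/3}$. Keep each Fourier term of $z$ independently with probability $\min(1,|\hat z_k|/\theta)$, divide it by that probability, and take the real part $\tilde z$ of the sum.

Then $\tilde z_t-z_t$ is a sum of independent centred terms. Each has size at most $\theta/\sqrt n$, and their total variance is at most $C_0\theta\log^2\theta$. The fourth moment is therefore at most $C\theta^2\log^4\theta$. Put $\nu=\lceil Cn\theta^{-1}\log^4\theta\rceil$. Some outcome uses at most $\nu$ frequencies and has $|\tilde z_t-z_t|\le L/2$ outside $\nu$ exceptional sites.

Consider the nonexceptional $t\in T$ with $|\tilde z_t|>L/2$. On this set $\operatorname{sign}\tilde z_t=S_t$. The set contains every nonexceptional $t\in T$ with $|z_t|>L$.

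This signed set is determined by the frequencies, the exceptional sites, and a sign pattern of $2n$ affine functions on $\mathbb R^{2\nu}$. It therefore belongs to a deterministic family of size at most $e^{C\nu\log\theta}$. A given signed set of size $s$ agrees with $S$ with probability $2^{-s}$. So, except with probability $e^{-\nu}$, all agreeing sets have size at most $C\nu\log\theta$. Since $\nu\ge n^{1/5}$, a union bound over $L$ proves (18).

*Step 2.* For $h^*$ take $z_t=n^{-1/2}\sum_jw_j^*S_{t-j}$. Then $|z_t|\le\sqrt n$ and $\sum_k|\hat z_k|=\sum_k|\hat S_k\hat w^*_k|\le n$. Step 1 applies.

*Step 3.* For $y^*$ take $z_t=S_ty_t^*$ on $T$, and zero elsewhere. We may assume $\kappa\le C$. Bonami's inequality gives $\max_{s\ne t}|K_{ts}|\le n^{-0.45}$ with probability tending to one. Hence
$$\delta y_t^*\le|(Ky^*)_t|+n^{0.55}\le\kappa\sqrt n+n^{0.55}.$$

It remains to verify (17). Write $A^{\sf T}y^*=Y_zS$, where $(Y_z)_{ju}=z_{j+u}/\sqrt n$ for $j\in J$. Put $\Sigma(z)=\sum_k\min(|\hat z_k|^2,\theta^2)$.

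For a deterministic $z'$, let $H=\min(Y_{z'}^{\sf T}Y_{z'},\theta^2)$. The matrix $Y_{z'}Y_{z'}^{\sf T}$ is the $J\times J$ block of the circulant with eigenvalues $|\hat z'_k|^2$. It dominates the same block of the circulant truncated at $\theta^2$. Thus $\operatorname{tr}H\ge\delta\,\Sigma(z')$.

For $0\preceq H\preceq\theta^2$, the Hanson–Wright inequality (Rudelson and Vershynin 2013) gives
$$\mathbb P\big(S^{\sf T}HS\le\tfrac12\operatorname{tr}H\big)\le2\exp(-c\operatorname{tr}H/\theta^2).$$
There are at most $\exp(Cn\theta^{-1}\log\theta)$ vectors $z'\in(\theta\mathbb Z)^n$ with $\sum_t|z_t'|\le4n$. With probability tending to one, all of them satisfy, for all dyadic $\theta\le n^{4/5}$,
$$\Sigma(z')\le C\big(|Y_{z'}S|^2+n\theta\log\theta\big).$$

Round the entries of $z$ independently and without bias to neighbouring multiples of $\theta$. By Markov's inequality, some outcome has $\sum_t|z'_t|\le4n$, $|z'-z|^2\le4n\theta$ and $|Y_{z'-z}S|^2\le4n\theta$. Hence $\Sigma(z)\le Cn\theta\log\theta$, and
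$$\#\{k:|\hat z_k|\ge\theta\}\le Cn\theta^{-1}\log\theta.$$
Summing over dyadic scales gives (17). ∎

### 4.4 Proof of the first part of Theorem 1

Apply Lemma 4 to the two elements of $\mathcal Q$ in Lemma 3, and let $\eta\to0$ slowly with $n$. This turns $y$ and $u$ into vectors $\tilde y(S)$ and $\tilde u(S)$. Put $U=|A^{\sf T}\tilde u|/\sqrt n$ and $V=|A^{\sf T}\tilde y|/\sqrt n$. By Lemma 2,
$$\mathbb EU^2\le1+o(1),\qquad\mathbb EV^2\le\bar\kappa^2+o(1),\qquad\frac1n\sum_t\tilde y_t\to1.$$
Lemma 5 and Hölder's inequality with exponents $6/5$ and $6$ give, in probability,
$$\kappa U\ge\frac1ny^*\cdot K\tilde u\ge\bar\kappa-o(1),\qquad V\ge\frac1n\tilde y\cdot h^*\ge\kappa-o(1).$$

Take any subsequential limit in law of $(\kappa,U,V,\bar\kappa)$. If $\bar\kappa=0$, then $\kappa\le V=0$. Otherwise $UV\ge\bar\kappa$, so $\mathbb E(V-\bar\kappa U)^2\le0$. Thus $V=\bar\kappa U$ and $U^2\ge1$. Since $\mathbb EU^2\le1$, we obtain $U=1$ and $\kappa=\bar\kappa$. ∎

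## 5 Periodic sequence

### 5.1 The stability formula

Let $d=\Phi(x)$ and $m(x)=\mathbb E(Z+x)_+=\varphi(x)+xd$. Then $r_c(d)=(1-d)m(x)/\varphi(x)$. Note that $r_c(\frac12)=\frac12$. Also $r_c<1$, because $(1-d)m(x)+d\,m(-x)=\varphi(x)$.

Every point of $\mathcal C$ satisfies
$$Q:=\mu^2+\rho^2+a^2\le\frac{\mu^2}{r_c(d)}+\frac{a^2}{1-d},\tag{19}$$
with equality for the triple of $H_x=(Z+x)_+$. To see this, let $\rho\ge0$ and let $H\ge0$ be the function in (2). The bilinear form
$$(H,H')=\mathbb EHH'-\frac x{m(x)}\mathbb EH\,\mathbb EH'$$
is positive definite, since $x<m(x)$. We have $(H_x,H_x)=d$ and $(H,H_x)=\mathbb EH(H_x-x)\ge\rho$. The Cauchy–Schwarz inequality gives $\rho^2\le d\,(Q-x\mu^2/m(x))$, which rearranges to (19). Applying (19) to the equality triple of a larger $d$ shows that $r_c$ is strictly increasing.

By convexity we may average $y$ in (3) over simultaneous shifts of $t$, $S$ and $g$. Its profile $(1,\rho,a)$ is then constant. With respect to $\lambda(K+\lambda)^{-1}$, the vectors $\mathbf 1$ and $g$ are orthogonal, with squared norms $r=r(\lambda)$ and $1-d=1-d(\lambda)$. Therefore
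$$\langle y,(K+\lambda)y\rangle\ge\frac\lambda r+\frac{\lambda a^2}{1-d},\tag{20}$$
with equality for
$$y_\lambda=\lambda(K+\lambda)^{-1}\Big(\frac{\mathbf 1}r+\frac{ag}{1-d}\Big).$$
Equations (19) and (20) give $\bar\kappa^2\ge\psi(\lambda)$.

For the converse, let $(1,\rho,a)$ be the triple of $H_x/m(x)$, with $\Phi(x)=d(\lambda)$. Keeping this triple fixed, the function
$$\lambda'\mapsto\frac{\lambda'}{r(\lambda')}+\frac{\lambda'a^2}{1-d(\lambda')}-\lambda'Q$$
lies above $\psi$ by (19), and touches it at $\lambda$. Differentiation gives
$$\psi'(\lambda)=\|y_\lambda\|^2-Q,\qquad\|A^{\sf T}y_\lambda\|^2=\psi(\lambda)-\lambda\psi'(\lambda).$$
So $y_\lambda$ is feasible whenever $\psi'(\lambda)\le0$, and a zero of $\psi'$ proves (5).

If there is no zero, then $\psi'<0$ everywhere, because $\psi\to-\infty$ as $\lambda\to\infty$. In that case $\bar\kappa^2\le\psi(\lambda)+\lambda Q$. As $\lambda\to0$, $x$ increases and $Q$ stays bounded. This again proves (5).

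### 5.2 The regression error

We may evaluate the limits of $r$ and $d$ with standard complex Gaussians in place of the bits. By (8), the moments $\frac1n\mathbb E\operatorname{tr}K^p$ and $\langle\mathbf 1,K^p\mathbf 1\rangle$ are sums over paired positions subject to one alternating relation. A pair of equal sign, or compatibility with two pairings, costs a factor $n$. What remains is the sum over pairings of opposite signs, which is Wick's formula for the complex model. The polynomial approximation used for (P) then shows that $r$ and $d$ differ by $o(1)$ in the two models, for each $\lambda$.

In the complex model the powers $p_k=|\hat S_k|^2$ are independent exponential variables of mean one. Put $v_k=n^{-1/2}(e^{2\pi ijk/n})_{j\in J}$. Then $|v_k|^2=\delta$ and $\sum_kv_kv_k^*=1$. Also $\sum_kv_k=0$, because $0\notin J$.

The regression minimizes $\sum_kp_k|1-v_k^*w|^2+\lambda|w|^2$. With $w$ the minimizer, define
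$$G=\sum_kp_kv_kv_k^*,\qquad R=(G+\lambda)^{-1},\qquad\ell_k=v_k^*Rv_k,\qquad b_k=1-v_k^*w.$$
Let $[\,\cdot\,]$ denote the expectation combined with the average over $k$, and put $\xi=[p\ell^2]$. Then
$$[b]=1,\qquad r=[pb]\ge[p|b|^2],\qquad d=[p\ell]=\delta-\lambda[\ell].$$

An exponential variable satisfies $\mathbb E\,pf(p)=\mathbb E(f(p)+pf'(p))$. Since $\partial\ell_k/\partial p_k=-\ell_k^2$ and $\partial b_k/\partial p_k=-\ell_kb_k$, we obtain $[\ell]=d+\xi$ and $1-r=[p\ell b]$. Hence
$$\lambda=\frac{\delta-d}{d+\xi},\qquad(1-r)^2\le r\,\xi.\tag{21}$$

Let $\operatorname{Var}_k$ denote the variance under the spectral measure of $G$ in the unit vector $v_k/\sqrt\delta$, with spectral variable $s$. Then
$$\xi=\frac\delta n\mathbb E\operatorname{tr}GR^2-\Gamma,\qquad\Gamma=\delta^2\Big[p_k\operatorname{Var}_k\frac1{s+\lambda}\Big]\ge0.$$
The function $s/(s+\lambda)$ increases and $1/(s+\lambda)$ decreases. Chebyshev's association inequality for the mean eigenvalue distribution gives $\frac\delta n\mathbb E\operatorname{tr}GR^2\le d\,[\ell]=d(d+\xi)$. With (21) we arrive at
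$$\frac{(1-r)^2}r\le\xi\le\frac{d^2-\Gamma}{1-d}.\tag{22}$$
In particular,
$$r\ge1-d,\qquad0\le\delta-d\le\frac{\lambda\delta}{1-\delta}.\tag{23}$$

We can now finish Theorem 2. Along subsequences $r$ and $d$ converge locally uniformly on $(0,\infty)$. For $\lambda\ge4$ we have $r\ge\frac12\ge d$, so $\psi\le0$. For small $\lambda$ we have $\psi\le\lambda/r(\lambda)$. This bound increases with $\lambda$, and its limit is at most $\lambda/(1-\delta)$. Hence the limit of $\bar\kappa^2$ is the positive part of the supremum in (5), taken with the limiting functions.

By (23), $d\uparrow1/\alpha$ as $\lambda\downarrow0$, while $r\downarrow r_0$. So this supremum is positive exactly if $r_0<r_c(1/\alpha)$. ∎

### 5.3 The best delays

We prove Theorem 3. By Section 5.2 it suffices to work in the complex model, along subsequences.

*(a)* Put $e=r-(1-d)$, which is nonnegative by (23), and $e_c=r_c(d)-(1-d)<1$. If $e\ge e_c$, then $\psi\le0$. Otherwise $x=\Phi^{-1}(d)>0$, and so $\delta>\frac12$. By (21),
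$$r(d+\xi)\ge rd+(1-r)^2=d(1-e)+e^2.$$
Therefore
$$\psi=\frac{(\delta-d)(e_c-e)}{r(d+\xi)\,r_c}\le\frac{(\delta-d)\,e_c}{d\,r_c}=\frac{x\,(\delta-\Phi(x))}{m(x)}.\tag{24}$$

Consider $\tau^2m(x)+x\Phi(x)-x\,\mathbb E(Z+\tau)_+^2$ as a function of $\tau$. It vanishes at $\tau=x$, and its derivative is $2\tau m(x)-2x\,m(\tau)$. Since $(\tau/m(\tau))'=\varphi(\tau)/m(\tau)^2>0$, the point $\tau=x$ is its minimum. Taking $\tau=\kappa_G(1/\delta)$ shows that (24) is at most $\kappa_G(1/\delta)^2$.

*(b)* Using only the nonzero even delays gives an upper bound on $r$. The numbers $b_k$ are then arbitrary, subject to $b_{k+n/2}=b_k$ and $\frac1n\sum_kb_k=1$. Moreover, $|w|^2=\sum_k|b_k|^2-n$. Minimization and the law of large numbers give
$$r(\lambda)+\lambda\to\Big(\mathbb E\frac1{(p_1+p_2)/2+\lambda}\Big)^{-1}.$$
Since $\mathbb E(p_1+p_2)^{-1}=1$, we obtain $r_0\le\frac12$. For $\alpha<2$ we have $r_c(1/\alpha)>\frac12$, and Theorem 2 applies.

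*(c)* Put $\mathcal E=\delta^{-3}\sum_k|v_0^*v_k|^4$. The quantity $\operatorname{Var}_ks$ is the squared length of the part of $(G-1)v_k/\sqrt\delta$ orthogonal to $v_k$. It does not depend on $p_k$. Since $G-1=\sum_l(p_l-1)v_lv_l^*$, independence gives
$$[p_k\operatorname{Var}_ks]=\sum_l\frac{|v_0^*v_l|^2}\delta\Big(\delta-\frac{|v_0^*v_l|^2}\delta\Big)=\delta(1-\mathcal E).$$

Write both variances as double integrals over the spectral measure. For $\lambda\le1$ the Cauchy–Schwarz inequality gives
$$[p_k\operatorname{Var}_ks]^2\le C\Big[p_k\operatorname{Var}_k\frac1{s+\lambda}\Big].$$
The constant is absolute, because $\frac1N\mathbb E\operatorname{tr}G^q\le q!$ by Wick's formula. Thus $\Gamma\ge c\,\delta^4(1-\mathcal E)^2$.

By (a) we may assume $\frac12\le\delta\le\frac23$. Suppose that $|v_0^*v_k|\ge\delta-c_1$ for some $k\ne0$ and a small $c_1$. Then the character $e^{2\pi ijk/n}$ maps all but $Cc_1n$ delays into an arc of length $\pi/10$. A character of order at least three maps at most $n/3$ residues into such an arc. So the character has order two, and all but $Cc_1n$ delays have the same parity.

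Outside the exceptional case of (c), we therefore have $|v_0^*v_k|\le\delta-c_1(\varepsilon)$ for all $k\ne0$. Parseval's identity gives $\mathcal E\le\delta+(1-\delta)(1-c_1/\delta)^2$. Hence $\Gamma\ge c_2(\varepsilon)>0$, and (22) yields
$$\frac{(1-r_0)^2}{r_0}\le\frac{\delta^2-c_2}{1-\delta}.$$
At $\delta=\frac12$ this forces $r_0>\frac12=r_c(\frac12)$, with a gap depending only on $\varepsilon$. By continuity, $r_0>r_c(\delta)$ on a neighbourhood of $\frac12$ depending only on $\varepsilon$.

*(d)* The second and third cumulants of $p_k$ are $1$ and $2$. They give $\langle\mathbf 1,K\mathbf 1\rangle=\delta+o(1)$ and $\langle\mathbf 1,K^2\mathbf 1\rangle=\delta+2\delta^2+o(1)$. These are the Hebbian moments of Schröder *et al* (1996), now for any delays.

Trial weights proportional to $A^{\sf T}\mathbf 1$ give $r_0\le(1+\delta)/(1+2\delta)$. For $\delta\ge\frac56$ this is at most $\frac{11}{16}$. On the other hand, $r_c(\frac56)>0.70$, from $x=0.967\ldots$ and $\varphi(x)=0.249\ldots$ ∎

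### 5.4 Consecutive delays

For $J=\{1,\dots,N\}$, each pairing contributes the probability that certain integer combinations of independent uniform residues lie in $J$. This converges to a volume on a torus, so $r_0(\delta)$ exists. It is nonincreasing in $\delta$, while $r_c$ is strictly increasing. The capacity of the original model is therefore sharp and is located at the crossing of these two curves. By Theorem 3(c) it is smaller than $2$.

We have not evaluated the crossing. By (4), the simulated value $1.70$ corresponds to a regression error $r_0\approx0.55$.

## 6 Open sequence

It remains to show that $\bar\kappa$ converges for the open sequence. Call an array *regular* if it equals $f(t/n)+o(1)$ uniformly in $t$, with $f$ continuous. We claim that a simple vector built from fixed words with regular diagonal matrices has a regular profile.

The quantities $\mu_t$, $a_t$ and $\mathbb Ey_t^2$ are finite sums of terms $n^{-p}\sum c\,\mathbb E(\text{product of bits})$. The inner sum runs over training times and delays. Expand the expectation in cumulants. Each partition of the bits into even blocks confines the delays, and the times measured from $t$, to a fixed integer lattice.

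This lattice has rank at most $p$. Indeed, the proof of Lemma 2 bounds these sums for all bounded coefficients in (8), including $c\equiv1$. Lattices of smaller rank contribute $o(1)$.

A lattice of rank $p$ gives a Riemann sum over a polytope. On the lattice, each delay or time difference either vanishes identically or is a nonzero linear function. The Riemann sum therefore converges uniformly to a continuous function of $t/n$. This proves the claim.

Now approximate the iteration (12) as in Lemma 3, with polynomials independent of $n$. In (11), replace $\rho'/\rho_t$ by the continuous expression $\rho'/(\rho_t+\eta)$, at a cost of at most $\eta$ per step. By induction all diagonal matrices and profiles are regular. Thus $\kappa_\epsilon^{-2}=\langle\mathbf 1,x\rangle$ is uniformly approximated by convergent sequences, and it converges. By (14), so does $\bar\kappa$.

The limit is nonincreasing in $\alpha$, because a longer sequence adds constraints. This completes the proof of Theorem 1. ∎

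## 7 Summary

For any training times and delays, the optimal stability of a perceptron trained by a random bit sequence is given by a deterministic convex problem that involves only two moments. For an open sequence it has a limit. For a periodic sequence it is given by (5), in terms of the error and the effective dimension of linear regression.

Gardner's curve is an upper bound for every choice of delays in a periodic sequence. The drop in capacity from $2$ to about $1.70$ comes from the choice of consecutive delays. For an even period, a perceptron that uses all even delays reaches the optimal capacity $2$. For odd periods the capacity stays below $2$ by a fixed amount, whatever the delays.

Three questions are left open. We have not excluded solutions of vanishing stability above the capacity. We have not evaluated the capacity for consecutive delays numerically. For the open sequence we have not located or bounded the load at which the limiting stability vanishes.
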